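\documentclass[aps,prb,twocolumn,amsmath,amssymb,nofootinbib]{revtex4}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{
Gade singularity of disordered Dirac particles:
Sharp asymptotics and an Airy correction to freezing
      }
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bipartite random hopping in two dimensions is commonly modeled by a Dirac
particle in a Gaussian vector potential whose variance grows logarithmically
with the length scale. We prove that the integrated density of states of this
Hamiltonian is, up to powers of $t=|\ln\eps|$,
$\exp[-ct^{2/3}-\frac13c^2t^{1/3}-\frac{3}{10}a_1(2c)^{1/3}t^{2/9}]$,
where $c$ is explicit and $-a_1$ is the first zero of the Airy function.
The last term is missed by the scaling arguments that led to the exponent
$2/3$. At constant variance we prove the freezing transition of the dynamical
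exponent. For the random hopping model itself, we derive the corresponding
three-term law, conditionally on its known renormalization group description.
\end{abstract}

\maketitle

Sublattice symmetry can turn the band center of a two-dimensional ($2D$)
disordered conductor into a critical point at which the density of states
(DOS) $\nu(\eps)$ diverges almost as fast as $1/|\eps|$.
Let $\cN(\eps)$ be the number of states per unit area between $0$ and
$\eps>0$, and let $t=|\ln\eps|$.
Gade\cite{Gade} found $\ln\cN\propto-t^{\kappa}$ with $\kappa=1/2$.
Motrunich, Damle, and Huse\cite{MDH} argued for $\kappa=2/3$.
Ryu, Mudry, and Furusaki\cite{RMF,MRF} obtained $\kappa=2/3$ from field theory
in the Hatsugai-Wen-Kohmoto (HWK) model\cite{HWK} of weak random hopping
on the $\pi$-flux square lattice.

Both derivations of $\kappa=2/3$ rest on a simpler problem, one Dirac flavor
in a random vector potential of variance $2\pi\gamma$.
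There one expects $\cN\sim\eps^{2/z}$, with a dynamical exponent that
freezes at $\gamma=1$,\cite{Ludwig,MDH,HL}
\begin{equation}
z=\begin{cases}
1+2\gamma, & \gamma\le1,\\
4\sqrt{\gamma}-1, & \gamma\ge1.
\end{cases}
\label{z}
\end{equation}
In the HWK model, a random mass makes $\gamma$ grow with the length scale
$e^{l}$ as $\gamma(l)=\gamma_0+bl$.\cite{GLL}
Integrating $dt=z\,dl$ and setting $\cN=e^{-2l}$ gives $\kappa=2/3$.

Two steps of this reasoning are uncontrolled.
One is the passage from a typical energy scale to the DOS of the infinite
system, which Ref.~\onlinecite{RMF} formulates as a conjectured
Callan-Symanzik equation.
The other is the use of Eq.~(\ref{z}) with a running $\gamma$.
The exponent $z$ is the velocity of a Kolmogorov-Petrovsky-Piscounov (KPP)
front,\cite{DS,CL} and it was assumed\cite{MRF,YF} that the front follows
$\gamma(l)$ adiabatically.
Fronts with a slowly varying diffusion constant have since been shown to lag
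behind the adiabatic position, by an amount governed by the Airy
function.\cite{FZ,NRR,MZ,Mallein}

In this article, we dispense with both steps for the effective model proposed
in Ref.~\onlinecite{MDH}, a vector potential with the running variance
$\gamma(l)$. For $b>0$ we prove that, as $\eps\to0$,
\begin{align}
-\ln\cN(\eps)={}&c\,t^{2/3}+\frac{\zeta c^{2}}{3}\,t^{1/3}
\nonumber\\
&+\frac{3a_1}{10}(2c)^{1/3}\,t^{2/9}+\mathcal{O}(\ln t),
\label{main}
\end{align}
where $c=\frac12(9/b)^{1/3}$, $\zeta=1$, and $-a_1=-2.338\ldots$ is the first
zero of $\mathrm{Ai}$. For $b=0$ we prove that
\begin{equation}
-\ln\cN(\eps)=2t/z+\mathcal{O}(\ln t)
\label{main0}
\end{equation}
with $z$ given by Eq.~(\ref{z}).
To our knowledge the term $t^{2/9}$ is new, and neither $\kappa=2/3$ nor
Eq.~(\ref{main0}) had been proved for a Dirac Hamiltonian.
We then locate the front of the KPP equation of the HWK model without the
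adiabatic approximation. This yields Eq.~(\ref{main}) for that model too, with
the values of $c$ and $\zeta$ in Eq.~(\ref{HWK}). This last application is not
a theorem about the HWK Hamiltonian, since it relies on the renormalization
group (RG) of Refs.~\onlinecite{RMF,MRF,GLL}.

We begin by defining the effective model. With $x=x_1+ix_2$ and
$\bar\partial=(\partial_1+i\partial_2)/2$, the Hamiltonian is
\begin{equation}
H=\begin{pmatrix}0&D\\ D^{\dag}&0\end{pmatrix},
\qquad
D=-2i\,e^{-\Phi}\,\bar\partial\,e^{\Phi}.
\label{H}
\end{equation}
The real field $\Phi=\Phi_{[0,\infty]}$ is a sum over length scales $e^u$ of
independent centered Gaussian layers. The part $\Phi_{[j,l]}$ that comes from
$j\le u\le l$ has the covariance
\begin{equation}
\overline{\Phi_{[j,l]}(x)\Phi_{[j,l]}(x')}
=\int_j^l du\,\gamma(u)\,\mathsf{k}\big(e^{-u}(x-x')\big).
\label{cov}
\end{equation}
Here $\gamma(u)=\gamma_0+bu$ with $\gamma_0>0$ and $b\ge0$. The cutoff function
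$\mathsf{k}$ is any smooth, radial, positive definite function with
$\mathsf{k}(0)=1$ that vanishes for $|x|\ge1$.
Only $\nabla\Phi$ enters $H$, and it is a smooth stationary field.
The magnetic field $\nabla^2\Phi$ has the covariance $-4b/|x-x'|^{4}$ for
$|x-x'|>1$, so $b=0$ is the short-range model of Ref.~\onlinecite{Ludwig}.
We define $\cN(\eps)$ as the mean number per unit area of Dirichlet eigenvalues
of $D^\dag D$ below $\eps^2$, in the limit of a large square.
This number is superadditive, so the limit exists and equals the supremum
over all squares.

From now on $t$ is large. The letter $C$ stands for positive constants that
depend only on $\gamma_0$, $b$, and $\mathsf{k}$ and may change from line to
line. For $0\le j\le l\le\infty$ and $x$ ranging over a square of side $e^{j}$,
\begin{equation}
\Prob\Big(\sup_{x,\ j\le u\le l}|\nabla\Phi_{[u,l]}(x)|
>v\sqrt{\gamma(j)}\,e^{-j}\Big)\le Ce^{-v^2/C}.
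\label{gauss}
\end{equation}
Indeed, when lengths are measured in units of $e^j$, every spatial derivative
of $\Phi_{[u,l]}$ has variance $\mathcal{O}(\gamma(j))$ and is a martingale in
decreasing $u$. The Sobolev and Doob inequalities bound the mean of the
supremum, and Gaussian concentration bounds its tail.

For a square $S$, let $3S$ and $5S$ be its concentric dilations. Let $\chi$ be
a smooth cutoff, with $0\le\chi\le1$ and $|\nabla\chi|\le C$, that equals $1$
on $3S$ and is supported inside $5S$.
Call $S$ \emph{regular} if, on $5S$, $|\nabla\Phi|\le t/10$ and
$\max\Phi-\min\Phi\le t^2$. Call an event \emph{negligible} if its probability
is at most $e^{-t^2/C}$.
If $S$ has side $R\le e^{2t}$, differences of $\Phi$ in $5S$ have variance at
most $Ct^2$. By Eq.~(\ref{gauss}) and a union bound over unit cells, the event
that $S$ is irregular is then negligible.

Our first task is to reduce the counting of states to a question about $\Phi$
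alone. Two axis-parallel squares $Q,Q'$ of side $L=e^l\ge1$ form a \emph{pair}
if their distance is between $L$ and $3L$. To a pair we assign
\begin{equation}
Y=\frac12\ln\Big(\int_Qe^{-2\Phi}\int_{Q'}e^{2\Phi}\Big)-l .
\label{Y}
\end{equation}
Let $p_l(v)$ be the supremum of $\Prob(Y>v)$ over pairs of side $e^l$.
We shall show that
\begin{equation}
\cN(\eps)\le Ct^3\Big[e^{-4t}+\sum_{l}e^{-2l}\,p_l(t-2\ln t)\Big],
\label{upper}
\end{equation}
where $l$ runs over the multiples of $\ln2$ in $[0,2t]$. We shall also show
that, for $Q'=Q+3L$ and any $0\le l\le3t/2$,
\begin{equation}
\Prob(Y\ge t+6)\ge t^{-C}
\ \Longrightarrow\
\cN(\eps)\ge t^{-C'}e^{-2l},
\label{lower}
\end{equation}
with $C'$ depending on $C$.
That the extrema of $\Phi$ govern the lowest level of a finite sample is known
from Ref.~\onlinecite{MDH} and, in a semiclassical setting, from
Ref.~\onlinecite{Pauli}. Equations (\ref{upper}) and (\ref{lower}) count all the
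levels below $\eps$, including those produced by rare regions.

On compactly supported functions, $D$ is inverted by the kernel
\begin{equation}
K(x,x')=\frac{i}{2\pi}\,\frac{e^{\Phi(x')-\Phi(x)}}{x-x'} .
\end{equation}
Its block on a pair has Hilbert-Schmidt norm at most $e^Y$.
As in the fast multipole method,\cite{GR} separated blocks are nearly of finite
rank. Let $M=\lceil t^3\rceil$ and let $x_0$ be the center of a square $Q$. Then
\begin{equation}
\frac{1}{x-x'}=-\sum_{n<M}\frac{(x-x_0)^n}{(x'-x_0)^{n+1}}
+\frac{\lambda^M}{x-x'},
\label{multipole}
\end{equation}
where $\lambda=(x-x_0)/(x'-x_0)$ obeys $|\lambda|<1/2$ for $x\in Q$ and
$x'\notin3Q$. Suppose that $Q$ lies in a regular square $S$ of side
$R\le e^{2t}$. The block of $K$ between $Q$ and $5S\setminus3Q$, in either
direction, is then an operator of rank at most $M$ plus a remainder of norm
at most $CRe^{t^2}2^{-M}\le e^{-t^2}$.

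To prove Eq.~(\ref{upper}), tile the sample with squares $S$ whose side $R$ is
the largest power of $2$ not exceeding $e^{2t}$.
For each $S$ we shall impose $k_S$ linear conditions on a Dirichlet wave
function $\psi$, extended by zero, which ensure the $L^2$ bound
\begin{equation}
\|\psi\|_S\le\frac{1}{10\,\eps}\|D\psi\|_{5S}+\frac1{10}\|\psi\|_{5S}.
\label{local}
\end{equation}
The squares $5S$ cover the plane at most $25$ times, so Eq.~(\ref{local}) for
all $S$ implies $\|D\psi\|\ge\eps\|\psi\|$. By the min-max principle there are
at most $\sum_Sk_S$ eigenvalues below $\eps^2$.

Let $S$ be regular. On $S$ we have
\begin{equation}
\psi=K(\chi D\psi)-2iK(\psi\,\bar\partial\chi).
\label{cauchy}
\end{equation}
By Eq.~(\ref{multipole}) with $Q=S$, $M$ conditions make the last term smaller
than $\|\psi\|_{5S}/10$.
For the first term, cut $S\times5S$ into products of squares of side $R$.
Keep the products whose factors do not touch, subdivide both factors of the
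others dyadically, and repeat down to unit squares.
What is left at the end has $|x-x'|<3$ and contributes at most $Ce^{3t/10}$ to
the norm of $K$. Every product kept is a pair, and a given square has at most
$27$ partners.
For each pair with $Y>t-2\ln t$, impose the $M$ conditions that the finite-rank
part of its block annihilates $\chi D\psi$.
All remaining blocks have norm at most $e^t/t^2$. Each of the
$\mathcal{O}(t)$ dyadic sizes thus contributes at most $27e^t/t^2$, and
Eq.~(\ref{local}) follows. There are at most $27R^2e^{-2l}$ pairs of side $e^l$,
so the mean of $k_S/R^2$ over regular configurations is bounded by the
right-hand side of Eq.~(\ref{upper}).

Let $S$ be irregular, and put $\Gamma=1+\sup_{5S}|\nabla\Phi|$.
The identity $\|\nabla(\chi\psi)\|=2\|\bar\partial(\chi\psi)\|$ gives
$\|\nabla\psi\|_S\le\|D\psi\|_{5S}+C\Gamma\|\psi\|_{5S}$.
Require $\psi$ to have zero mean on each cell of a grid in $S$ whose mesh is a
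small multiple of $1/\Gamma$. The Poincar\'e inequality then gives
Eq.~(\ref{local}) with $k_S\le CR^2\Gamma^2$.
Equation (\ref{gauss}) implies $\overline{\Gamma^4}\le t^C$. By the
Cauchy-Schwarz inequality, irregular squares add at most $e^{-t^2/C}$ to $\cN$.
This proves Eq.~(\ref{upper}).

To prove Eq.~(\ref{lower}), let $p=\Prob(Y\ge t+6)$ and $n=\lceil t^6\rceil$.
Place $\lceil2n/p\rceil$ translates of the pair on a lattice of spacing $20nL$,
inside a square $S$ of side $R\le t^CL\le e^{2t}$.
The fraction of them with $Y\ge t+6$ has mean $p$, so it is at least $p/2$ with
probability at least $p/2$. Hence, with probability at least $p/4$, $S$ is
regular and contains $n$ such pairs $(Q^{\vphantom{\prime}}_\alpha,Q'_\alpha)$.

Form the $n\times n$ matrix of $K$ between the normalized restrictions of
$e^{-\Phi}$ to $Q_\alpha$ and of $e^{\Phi}$ to $Q'_\beta$. Its entries are
\begin{equation}
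\frac{i}{2\pi}
\Big(\int_{Q_\alpha}e^{-2\Phi}\Big)^{1/2}\,
W_{\alpha\beta}\,
\Big(\int_{Q'_\beta}e^{2\Phi}\Big)^{1/2},
\label{matrix}
\end{equation}
where $W_{\alpha\beta}$ is an average of $1/(x-x')$ over
$Q^{\vphantom{\prime}}_\alpha\times Q'_\beta$ with a positive weight.
The geometry gives $|\mathrm{Re}\,W_{\alpha\alpha}|\ge1/(5L)$, and
$|W_{\alpha\beta}|\le1/(10nL)$ for $\alpha\ne\beta$.
By Gershgorin's theorem, $|\det W|\ge(10L)^{-n}$.
The product of the singular values of the matrix (\ref{matrix}) is therefore at
least $[e^{t+6}/(20\pi)]^n>(2e/\eps)^n$.
None of them exceeds $CRe^{t^2}\le e^{2t^2}$, so at least $n/(2t^2)>M$ of them
exceed $2/\eps$.

We can thus find $f$ supported in $S$, with $\|Kf\|_S>2\|f\|/\eps$, that is
annihilated by the finite-rank part of the block of $K$ from $S$ to
$5S\setminus3S$. The function $\psi=\chi Kf$ obeys Dirichlet conditions on $5S$,
and
\begin{equation}
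\|D\psi\|=\|f-2i(\bar\partial\chi)Kf\|\le2\|f\|<\eps\|\psi\|.
\end{equation}
Hence $\cN\ge p/(100R^2)$, which proves Eq.~(\ref{lower}).

It remains to find the distribution of $Y$. Define
\begin{equation}
Z_+=\int_{Q'}e^{2\Phi_{[0,l]}},\qquad Z_-=\int_{Q}e^{-2\Phi_{[0,l]}},
\end{equation}
and let $\Omega$ be the oscillation of $\Phi_{[l,\infty]}$ on $Q\cup Q'$. Then
\begin{equation}
\big|Y+l-\tfrac12\ln Z_+-\tfrac12\ln Z_-\big|\le\Omega .
\label{split}
\end{equation}
The variables $Z_+$, $Z_-$, and $\Omega$ are independent, and the first two have
the same law. Equation (\ref{gauss}) shows that $\Omega/\sqrt{\gamma(l)}$ has
Gaussian tails. It also shows that $|\nabla\Phi_{[0,l]}|\le t$ on $Q'$ outside
a negligible event, in which case
\begin{equation}
\tfrac12\ln Z_+\ge\max_{Q'}\Phi_{[0,l]}-C\ln t .
\label{Zmax}
\end{equation}

We first treat $b=0$. Let $q=\min(1,\gamma^{-1/2})$, so that Eq.~(\ref{z}) reads
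$qz=2+2q^2\gamma-q\ge1$.
The supremum of $e^{2q\Phi_{[0,l]}}$ over a unit cell has mean at most
$Ce^{2q^2\gamma l}$. This follows from Eq.~(\ref{gauss}), because tilting the
Gaussian measure by the value of $e^{2q\Phi_{[0,l]}}$ at the center shifts the
gradient in the cell by a bounded amount.
As $q\le1$, summing over cells gives
$\overline{Z_\pm^q}\le Ce^{(2+2q^2\gamma)l}$, and so
$\overline{e^{2qY}}\le Ce^{2qzl}$.
By Markov's inequality, $p_l(t-2\ln t)\le t^Ce^{-2(t/z-l)}$ for $l\le t/z$.
Using $p_l\le1$ for larger $l$, Eq.~(\ref{upper}) gives $\cN\le t^Ce^{-2t/z}$.

For the converse we use two theorems on the field (\ref{cov}) with constant
$\gamma$, in the limit $l\to\infty$.
For $\gamma<1$, $e^{-(2+2\gamma)l}Z_+$ converges in law to a limit that is not
identically zero.\cite{Kahane}
For all $\gamma$, $\max_{Q'}\Phi_{[0,l]}-\sqrt\gamma\,(2l-\frac34\ln l)$
converges in law.\cite{Madaule}
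We use the first for $\gamma<1$ and the second, with Eq.~(\ref{Zmax}), for
$\gamma\ge1$. In both cases $Y\ge zl-C\ln t$ with probability at least $1/C$.
Equation (\ref{lower}) at $l=t/z+C\ln t$ completes the proof of
Eq.~(\ref{main0}).

We now turn to $b>0$. With $w=u+u_1$ and primes denoting derivatives, define
\begin{align}
\theta(u)&=\frac{2}{\sqrt{bw}}\left(1-2^{-7/3}a_1w^{-2/3}\right),
\nonumber\\
r(u)&=\left(\frac{\gamma}{2|\theta'|}\right)^{1/3},\quad
\omega(u)=\frac{\gamma}{2r^2}=|\theta'|\,r .
\end{align}
The constant $u_1\ge1$ is so large that $0<\theta\le2$ and
$\theta'<0<\theta''$ for $u\ge0$.
Then $r$ is increasing and of order $w^{5/6}$, $r'/r=\mathcal{O}(1/w)$, and
$\omega=2^{-1/3}w^{-2/3}+\mathcal{O}(w^{-4/3})$.
The function $\theta$ has been chosen so that
\begin{equation}
\tfrac12\gamma\theta^2+a_1\omega=2+\mathcal{O}(1/w).
\label{balance}
\end{equation}
The height of the maxima of $\Phi_{[0,l]}$ will turn out to be
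$m(l)=\int_0^l\gamma\theta\,du$. The corresponding value of $Y$ is
$T(l)=2m(l)-l$, that is,
\begin{equation}
T(l)=\frac83\sqrt b\,l^{3/2}-l-\frac{6a_1\sqrt b}{5\cdot2^{1/3}}\,l^{5/6}
+\mathcal{O}(\sqrt l).
\label{T}
\end{equation}
Let $l_\eps$ solve $T(l_\eps)=t$. We shall prove that
\begin{equation}
t^{-C}e^{-2l_\eps}\le\cN(\eps)\le t^{C}e^{-2l_\eps}.
\label{goal}
\end{equation}

We use the barrier method, in the form developed for branching processes with a
varying variance.\cite{FZ,MZ,Mallein}
The term $l^{5/6}$ in Eq.~(\ref{T}) is what the formula of Maillard and
Zeitouni\cite{MZ} suggests, and a correction of this type was anticipated for
the maxima of $2D$ fields by Fels.\cite{Fels}
The theorem of Ref.~\onlinecite{MZ} requires a tree and a variance that stays
comparable to its largest value. We have neither, so we derive the estimates
that we need.

Fix a point $x$, a scale $l\le2t$, and $\Delta>0$, and put
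\begin{equation}
\rho_u(x)=\Delta+m(l)-m(u)-\Phi_{[u,l]}(x).
\label{rho}
\end{equation}
As $u$ \emph{decreases} from $l$ to $0$, this is a Brownian motion started at
$\Delta$, with drift $\gamma\theta$ and variance $\gamma$ per unit scale.
We need two estimates for it. The first is that, for any stopping scale
$\tau\in[0,l]$ such that $\rho\ge0$ on $[\tau,l]$,
\begin{equation}
\overline{e^{2(l-\tau)}\rho_\tau e^{-\theta(\tau)\rho_\tau}}
\le t^C\Delta\,e^{-\theta(l)\Delta}.
\label{super}
\end{equation}

To see this, let $\varphi(\xi)\propto\mathrm{Ai}(\xi-a_1)$ be the positive
normalized ground state of $-\partial_\xi^2+\xi$ on $\xi>0$, whose eigenvalue is
$a_1$. Set $\xi=\rho/r$ and
\begin{equation}
h(\rho,u)=r\varphi(\xi)+\rho/t ,
\end{equation}
so that $\rho/t\le h\le C\rho$.
By It\^o's formula and Eq.~(\ref{balance}), the drift of $e^{-2u-\theta\rho}h$ is
$e^{-2u-\theta\rho}$ times
\begin{align}
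&\tfrac12\gamma\,\partial_\rho^2h
+\left(2-\tfrac12\gamma\theta^2+\theta'\rho\right)h-\partial_uh
\nonumber\\
&\quad=\omega(a_1-\xi)\frac{\rho}{t}-r'(\varphi-\xi\varphi')
+\mathcal{O}(1/w)\,h .
\end{align}
The first term on the right is positive only for $\xi<a_1$. There
$\xi\le C\varphi(\xi)$, so this term is at most $Ch/t$.
The function $\varphi-\xi\varphi'$ is nonnegative, because it vanishes at $0$ and
at $\infty$ and has the derivative $\xi(a_1-\xi)\varphi$.
The right-hand side is thus at most $C(1/t+1/w)h$, and
$\int_0^l(1/t+1/w)\,du\le C\ln t$.
After division by a deterministic factor between $1$ and $t^C$,
$e^{-2u-\theta\rho}h$ is therefore a nonnegative supermartingale until $\rho$
hits zero. Optional stopping gives Eq.~(\ref{super}).

The second estimate concerns the event $A_x$ that $\rho_u(x)>0$ on $[0,l]$ and
$1/l\le\rho_0(x)\le\ln l$. For each large $l$ there is a $\Delta>0$ such that
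\begin{equation}
\Prob(A_x)\ge l^{-C}e^{-2l}.
\label{sub}
\end{equation}
We prove this by comparison with a trial process. Put
\begin{equation}
s(u)=\min\big\{r(u),\sqrt{\gamma(l)(1+l-u)}\big\}.
\end{equation}
Under the trial law $\Prob^*$, let $\rho_u=s(u)\xi_u$, where $\xi$ diffuses with
variance $\gamma/s^2$ and drift $(\gamma/s^2)\varphi'/\varphi$, starting from its
stationary density $\varphi^2$. This is a time change of the Ferrari-Spohn
diffusion,\cite{FS} which never reaches zero.
The drift of $\rho$ is then $\mu=\gamma\varphi'/(s\varphi)-s'\xi$.
Give $\Delta$ the same distribution under $\Prob$ as under $\Prob^*$, and let
$\langle\cdots\rangle$ be the average with the weight $\varphi^2$.
By Girsanov's formula, the entropy of $\Prob^*$ relative to $\Prob$ is
\begin{align}
I&=\int_0^ldu\,\frac{\langle(\mu-\gamma\theta)^2\rangle}{2\gamma}
\nonumber\\
&=\int_0^ldu\,\Big[\frac{\gamma\theta^2}{2}+\theta s'\langle\xi\rangle
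+\frac{\gamma}{2s^2}\big\langle(\varphi'/\varphi)^2\big\rangle
\nonumber\\
&\hspace{5.5em}+\frac{s'}{2s}+\frac{s'^2}{2\gamma}\langle\xi^2\rangle\Big].
\label{entropy}
\end{align}
We have $s=r$ except on an interval of length $\mathcal{O}(l^{2/3})$ next to
$u=l$. On that interval $\gamma/s^2$, $|s'|/s$, and $s'^2/\gamma$ are all at most
$C/(1+l-u)$. Hence the last two terms of Eq.~(\ref{entropy}) contribute
$\mathcal{O}(\ln l)$, and $\int\gamma/(2s^2)\le\int\omega+C\ln l$.
Integration by parts gives
$\int\theta s'\le\theta(l)s(l)+\int|\theta'|r\le C+\int\omega$.
Since $\langle(\varphi'/\varphi)^2\rangle+\langle\xi\rangle=a_1$,
Eq.~(\ref{balance}) yields $I\le2l+C\ln l$.

Now $\varphi(\xi)$ vanishes linearly at $0$ and decays faster than any
exponential, so $\Prob^*(A_x)\ge1-1/l$. The entropy inequality
$-\Prob^*(A_x)\ln\Prob(A_x)\le I+\ln2$ then gives Eq.~(\ref{sub}) on average over
$\Delta$, and hence for some $\Delta$.

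We can now prove the upper bound in Eq.~(\ref{goal}). We claim that, for
$\Delta\le t$,
\begin{equation}
\Prob\big(\tfrac12\ln Z_+>m(l)+\Delta\big)
\le t^Ce^{-\theta(l)\Delta}+e^{-t^2/C}.
\label{tail}
\end{equation}
We may assume $\Delta>2$. Suppose first that $\min_{x\in Q'}\rho_u(x)$ reaches the
value $2$. Let $u$ be the largest scale at which it does, let $x$ be a minimizer,
and put $j=\lfloor u\rfloor$.
Replace $x$ by the nearest point of a grid of mesh $e^j/t^3$.
By Eq.~(\ref{gauss}) with $v=t$, outside a negligible event this changes $\rho$
by at most $1$ on $[j,l]$.
At the grid point, $\rho$ therefore takes a value in $[1,3]$ at some scale in
$[j,j+1]$, without having hit zero before.
By Eq.~(\ref{super}), this has probability at most
$t^Ce^{-\theta(l)\Delta}e^{-2(l-j)}$.
The sum over the $\mathcal{O}(t^6e^{2(l-j)})$ grid points and over $j$ obeys the
bound (\ref{tail}).

On the complementary event, $\rho>2$ at all points and scales. Because
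$\theta(0)\le2$, we then have
\begin{equation}
e^{-2m(l)-2\Delta}Z_+=\int_{Q'}e^{-2\rho_0}
\le\int_{Q'}\rho_0\,e^{-\theta(0)\rho_0}.
\end{equation}
By Eq.~(\ref{super}), the mean of the last integral over this event is at most
$t^Ce^{-\theta(l)\Delta}$. Markov's inequality completes the proof of
Eq.~(\ref{tail}).

Since $\theta\sqrt\gamma$ is bounded, we also have
$\Prob(\Omega>\Delta)\le Ce^{-\theta(l)\Delta}$.
By Eq.~(\ref{split}), $p_l(T(l)+3\Delta)$ thus obeys the bound (\ref{tail}).
Choose $3\Delta=t-2\ln t-T(l)$.
The function $\theta$ decreases and $\theta(u)T'(u)\to8$ as $u\to\infty$, so that
$\theta(l)[t-T(l)]\ge6(l_\eps-l)-C$ for $0\le l\le l_\eps$. Consequently,
\begin{equation}
p_l(t-2\ln t)\le t^Ce^{-2(l_\eps-l)}.
\end{equation}
This bound is trivial for $l>l_\eps$. Equation (\ref{upper}) now gives
$\cN\le t^Ce^{-2l_\eps}$.

For the lower bound, take $l=l_\eps+C_0$ with a constant $C_0$, and take
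$\Delta$ from Eq.~(\ref{sub}). Let $X$ be the number of integer points $x\in Q'$
at which $A_x$ occurs. Then $\overline X\ge t^{-C}$.
For $x'\ne x$, put $j=\min(l,\ln|x-x'|)$. The layers $u<j$ at $x'$ are independent
of the coarser layers and of all layers at $x$.
Apply Eq.~(\ref{super}) to them, with $j$ in place of $l$ and $\rho_j(x')$ in
place of $\Delta$. We have $\rho\,e^{-\theta(j)\rho}\le1/\theta(j)\le t^C$ for all
$\rho$, while $\rho_0e^{-\theta(0)\rho_0}\ge l^{-3}$ on $A_{x'}$. Therefore
\begin{equation}
\Prob(A_x\cap A_{x'})\le t^Ce^{-2j}\,\Prob(A_x).
\label{two}
\end{equation}
As $\sum_{x'}e^{-2j}\le Cl$, we get $\overline{X^2}\le t^C\,\overline X$, and so
$\Prob(X>0)\ge(\overline X)^2/\,\overline{X^2}\ge t^{-C}$.
If $X>0$, then $\max_{Q'}\Phi_{[0,l]}\ge m(l)-\ln l$.
The same holds independently for $-\Phi_{[0,l]}$ on $Q$, and
$\Omega\le C\sqrt l$ with probability at least $1/2$.
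By Eqs.~(\ref{split}) and (\ref{Zmax}), $Y\ge T(l)-C\sqrt l$ with probability at
least $t^{-C}$, where $C$ does not depend on $C_0$.
Since $T(l)\ge t+3C_0\sqrt{bl}$, this exceeds $t+6$ when $C_0$ is large enough.
Equation (\ref{lower}) completes the proof of Eq.~(\ref{goal}).

To solve $T(l_\eps)=t$, let $l_0=[3t/(8\sqrt b)]^{2/3}=ct^{2/3}/2$. Expanding
Eq.~(\ref{T}) about $l_0$ gives
\begin{equation}
l_\eps=l_0+\frac{l_0^{1/2}}{4\sqrt b}
+\frac{3a_1}{10}\Big(\frac{l_0}{2}\Big)^{1/3}+\mathcal{O}(1).
\label{invert}
\end{equation}
Together with Eq.~(\ref{goal}), this proves Eq.~(\ref{main}) with $\zeta=1$.
Increasing $t$ by $Ct^{1/3}\ln t$, with $C$ large, at least halves $\cN$.
Equation (\ref{main}) therefore also holds with $\cN$ replaced by
$\eps\nu(\eps)$, averaged over a window of that width in $\ln\eps$.

Finally, we return to the HWK model, in which an imaginary vector potential of
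variance $g_A$ coexists with a complex mass of variance $g_M$.
We take three inputs from field theory.
(i) The coupling $g_M$ does not flow, while $dg_A/dl=(g_M\zeta)^2/(2\pi^2)$ with
$\zeta=(1+g_M/\pi)^{-1}$.\cite{GLL}
(ii) The generating function of the couplings induced by the energy
obeys\cite{RMF,MRF}
\begin{equation}
\partial_lG=\left[\zeta\partial_y+2\gamma(l)\partial_y^2\right]G+2G(G-1),
\label{KPP}
\end{equation}
where $\gamma=g_A\zeta^2/(2\pi)$ and, in suitable units,
$G(y,0)=\exp(-\eps e^{-y})$.
(iii) The flow stops when the typical renormalized energy is of order one, that
is, when the front of $G$ reaches $y=0$. At that scale $\cN=e^{-2l}$, up to powers
of $l$.\cite{RMF,MRF}
Input (i) fixes $b=g_M^2\zeta^4/(4\pi^3)$.

No further approximation is needed. The solution of Eq.~(\ref{KPP}) is\cite{DS}
\begin{equation}
G(y,l)=\overline{\exp\left(-\eps e^{-y-\zeta l}Z\right)},
\qquad Z=\sum_\alpha e^{2\Phi_\alpha}.
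\end{equation}
Here $\Phi_\alpha$ are the final positions of a branching Brownian motion that runs
from $u=l$ down to $u=0$, with variance $\gamma(u)$ and splitting rate $2$.
Its mean population at scale $u$ is $e^{2(l-u)}$, and each lineage defines a
process (\ref{rho}). We use the estimates above with $t$ replaced by $l$.
The proof of Eq.~(\ref{tail}) applies with particles in place of grid points.
Equation (\ref{two}) holds for two lineages that split at scale $j$, and the mean
number of such ordered pairs is $4e^{2l+2j}dj$.
Hence $\frac12\ln Z\ge m(l)-\ln l$ with probability at least $l^{-C}$.
To raise this probability, run the process for the first $C'\ln l$ units of scale,
with $C'>C$. With probability tending to one, this produces more than $l^{C'}$
particles, all within $\mathcal{O}(\sqrt l\ln l)$ of the origin, and each of them
starts an independent trial.
We conclude that $\ln Z=2m(l)+\mathcal{O}(\sqrt l\ln l)$ with probability tending
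to one. The front is therefore at
\begin{equation}
y=-t+2m(l)-\zeta l+\mathcal{O}(\sqrt l\ln l).
\label{front}
\end{equation}

For $\zeta=1$, comparing Eqs.~(\ref{front}) and (\ref{goal}) shows that rule (iii)
is correct for the Hamiltonian (\ref{H}).
For the HWK model, the second term of Eq.~(\ref{invert}) is multiplied by $\zeta$.
Inputs (i)--(iii) thus give Eq.~(\ref{main}) with
\begin{equation}
c=\frac{\pi}{2}\left(\frac{6}{g_M\zeta^2}\right)^{2/3},
\qquad \zeta=\frac{1}{1+g_M/\pi}.
\label{HWK}
\end{equation}
Equation (\ref{KPP}) omits corrections of order $g_M$ to the scaling
dimensions.\cite{RMF} They shift $\gamma_0$, which does not enter
Eq.~(\ref{main}), and the coefficient of $\partial_yG$, which enters only the term
$t^{1/3}$.

The Callan-Symanzik equation of Ref.~\onlinecite{RMF} assigns to the front the
adiabatic velocity $4\sqrt{\gamma(l)}-\zeta$. This reproduces the first two terms
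of Eq.~(\ref{main}) and misses the third. It thereby overestimates the DOS by a
factor that grows faster than any power of $|\ln\eps|$.
The reason can be read off Eq.~(\ref{entropy}). To reach a peak of $\Phi$, the sum
of the layers must stay within a distance of order $r(u)$ below the largest value
available at each scale. This confinement uses up an amount $a_1\omega$ of the
positional entropy, which is $2$ per unit of $u$.

In summary, we have bounded the number of low-energy states of a $2D$ Dirac
particle from above and below in terms of the single random variable (\ref{Y}).
At constant disorder strength, this proves the freezing of the dynamical exponent.
At running disorder strength, it proves $\kappa=2/3$ and determines the integrated
DOS up to powers of $|\ln\eps|$. The result contains a new exponent, $2/9$, whose
amplitude is a universal multiple of $c^{1/3}$.
The same law follows for the HWK model from its RG description.
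A proof that includes the random mass, and the value of the remaining power of
$|\ln\eps|$, are left open.

\end{document}
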